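\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hatH}{\hat{\mathcal{H}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Ideals of the Highwater algebra and its cover\\ via Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Highwater algebra $\cH$ is an infinite-dimensional $2$-generated axial algebra of Monster type. Franchi, Mainardis and McInroy classified the ideals of $\cH$ and of its cover $\hatH$, which was the last step in determining the symmetric $2$-generated primitive algebras of Monster type.

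We give a short, self-contained proof of their theorem, including invariance under automorphisms, principality and explicit bases. We write the product of $\hatH$ in terms of Laurent polynomials and show that the linear relations among the axes in any quotient form an ideal of $\FF[t,t^{-1}]$. The classification then comes from the arithmetic of this ring, and characteristic $5$ needs no separate treatment.
\end{abstract}

\section{Introduction}

Axial algebras of Monster type are commutative non-associative algebras modelled on the Griess algebra, and much of their theory rests on the $2$-generated case. An exceptional example is the infinite-dimensional Highwater algebra $\cH$, due to Franchi, Mainardis and Shpectorov \cite{FMS} and, independently, to Yabe \cite{Y}. Yabe, and Franchi and Mainardis \cite{FM} in characteristic $5$, proved that a symmetric $2$-generated primitive algebra of Monster type either belongs to an explicit list or is a quotient of $\cH$ or of a characteristic $5$ cover of $\cH$.

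These quotients were determined by Franchi, Mainardis and McInroy \cite{FMM}. They defined the cover $\hatH$ over every field $\FF$ of characteristic other than $2$ and $3$, and we work over such a field throughout. The algebra $\hatH$ is spanned by axes $a_i$, $i\in\Z$, and further elements $s_j$ and $p_{r,j}$ (Definition~\ref{def}). The $p_{r,j}$ span an ideal $J$, and $\hatH/J\cong\cH$.

To state their result, write $(x)$ for the ideal generated by $x\in\hatH$. The \emph{axial codimension} of an ideal $I$ is the dimension of the span of the images of the $a_i$ in $\hatH/I$. A tuple $(\al_0,\dots,\al_D)$ over $\FF$ has \emph{ideal type} if $\al_0\al_D\neq0$, $\sum\al_i=0$, and there is $\ep=\pm1$ with $\al_{D-i}=\ep\al_i$ for all $i$.

\begin{theorem}[{\cite[1.4--1.8]{FMM}}]\label{main}
The following hold in $\hatH$.
\begin{enumerate}
\item Each ideal is invariant under $\Aut(\hatH)$. Hence each quotient of $\hatH$ or $\cH$ is symmetric.
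\item Each ideal is principal.
\item The ideals of finite codimension are exactly those not contained in $J$. A non-zero ideal contained in $J$ has finite codimension in $J$.
\item For $D\geq1$, the map $(\al_0,\dots,\al_D)\mapsto\bigl(\sum_{i=0}^D\al_ia_i\bigr)$ is a bijection from the tuples of ideal type, up to scalars, to the ideals which are minimal among those of axial codimension $D$.
\item The map $(\bt_3,\dots,\bt_{3k})\mapsto\bigl(\sum_{j=1}^k\bt_{3j}p_{1,3j}\bigr)$ is a bijection from the tuples with $k\geq1$ and $\bt_{3k}\neq0$, up to scalars, to the non-zero ideals contained in $J$.
\end{enumerate}
\end{theorem}

We give a new proof of this theorem. Explicit bases for the ideals in parts 4 and 5 are obtained along the way, in Theorems~\ref{outside} and~\ref{inside} respectively.

The only earlier proof we know is the original one, to which the survey \cite[Section 5.6]{MS} also refers. It establishes invariance one eigenspace at a time, through a collection of operator identities, with separate arguments in characteristic $5$. For principality it develops several notions of minimal element and two division algorithms in $\hatH$. The bases are verified by expanding products of sums.

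Our starting point is to encode
\[
a_i\ \text{ as }\ t^i,\qquad s_j\ \text{ as }\ t^j+t^{-j}-2.
\]
The structure constants of $\hatH$ then become products of Laurent polynomials. For a proper ideal $I$, let $K$ consist of the polynomials $\sum\al_it^i$ with $\sum\al_ia_i\in I$. Two short lemmas carry the proof. The first says that $K$ is an ideal of $\FF[t,t^{-1}]$. The second says that $(t^3-1)f\in K$ whenever $f$ encodes the axis terms of an element of $I$. Invariance and finite codimension follow at once, and generators are supplied by the principal ideal domains $\FF[t,t^{-1}]$ and $\FF[t^3+t^{-3}]$.

Several ingredients come from earlier work, although we prove everything that we use. The eigenvectors in Section~\ref{sec:axes} and the use of idempotents to find automorphisms are from \cite{FMS,FMM}. The invariance of ideals under Miyamoto involutions is a general fact from \cite{KMS}, and the condition $\al_{D-i}=\ep\al_i$ goes back to \cite[Lemma 2.2]{Y}. Formula (P1) below is the Folding Lemma of \cite{FMM} in our notation. From that paper we also take the ideas of isolating components by adding or subtracting translates, and of merging two generators by means of a reflection. We do not revisit the application of the theorem in \cite[Section 11]{FMM}, where particular quotients are matched with algebras on Yabe's list.

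Section~\ref{sec:background} fixes terminology. In Section~\ref{sec:algebra} we rewrite the product of $\hatH$, and in Section~\ref{sec:axes} we find its automorphisms and fusion law. The two key lemmas are in Section~\ref{sec:invariance}, which proves invariance. Section~\ref{sec:inside} treats the ideals inside $J$, Section~\ref{sec:principal} proves principality, and Section~\ref{sec:outside} treats the ideals outside $J$.

\section{Background}\label{sec:background}

We write $\N=\{1,2,\dots\}$. A \emph{fusion law} is a set $\mathcal F\subseteq\FF$ with a symmetric map $\star\colon\mathcal F\times\mathcal F\to2^{\mathcal F}$. An idempotent $a$ of a commutative algebra $A$ is an \emph{axis} if $A$ is the sum of the eigenspaces $A_\mu$, $\mu\in\mathcal F$, of $\ad_a\colon x\mapsto ax$, and $A_\mu A_\nu\subseteq\sum_{\kappa\in\mu\star\nu}A_\kappa$. It is \emph{primitive} if $A_1=\FF a$. An \emph{axial algebra} is an algebra generated by axes. One generated by two axes is \emph{symmetric} if some automorphism interchanges them.

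Let $R=\FF[t,t^{-1}]$, with the involution $f^*(t)=f(t^{-1})$. It is a principal ideal domain whose units are the non-zero monomials. Put
\[
R_0=\{f\in R: f(1)=0\},\qquad S=\{h\in R_0: h^*=h\},\qquad \sg_j=t^j+t^{-j}-2.
\]
The $\sg_j$ with $j\in\N$ form a basis of $S$, and the classical product formula for Chebyshev polynomials reads
\begin{equation}\label{cheb}
\sg_j\sg_l=\sg_{j+l}+\sg_{|j-l|}-2\sg_j-2\sg_l.
\end{equation}
Let $T$ be the span of the $\sg_{3j}$, $j\in\N$. By \eqref{cheb}, $\sg_{3j}$ is a monic polynomial of degree $j$ in $\sg_3$ without constant term, so $T=\sg_3\FF[\sg_3]$.

By a \emph{$*$-ideal} we mean an ideal $K$ of $R$ with $K^*=K\subseteq R_0$. We then set $K^+=K\cap S$. Since $2$ is invertible, $K^+=\{g+g^*: g\in K\}$. For $f=\sum\al_it^i\in R_0$ and $k\in\Z$, define
\[
f_{[k]}:=t^{-k}f+t^kf^*=\sum_{i\in\Z}\al_i\sg_{|i-k|}=\sum_{j\in\N}(\al_{k-j}+\al_{k+j})\sg_j\in S.
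\]
A polynomial $\sum_{i=0}^D\al_it^i$ has \emph{ideal type} if its tuple of coefficients does.

\begin{lemma}\label{laurent}
The map $f\mapsto K=fR$ is a bijection from the polynomials of ideal type, up to scalars, to the non-zero $*$-ideals. If $f$ has degree $D$, then $\dim R/K=D$, and the $f_{[k]}$ with $k\leq D/2$ form a basis of $K^+$, where $k=D/2$ is omitted if $\ep=-1$.
\end{lemma}

\begin{proof}
A non-zero ideal $K$ of $R$ has a generator $f\in\FF[t]$ with $f(0)\neq0$, unique up to scalars, and its codimension is $D=\deg f$. The corresponding generator of $K^*$ is the reversed polynomial $t^Df^*$. So $K^*=K$ exactly when $t^Df^*=\ep f$ for a scalar $\ep$, and reversing twice gives $\ep^2=1$. Also $K\subseteq R_0$ exactly when $f(1)=0$.

The space $K^+$ is spanned by the elements $f_{[k]}=(t^{-k}+\ep t^{k-D})f$, and $f_{[D-k]}=\ep f_{[k]}$. For $k\leq D/2$ the highest exponent in $f_{[k]}$ is $D-k$, except that $f_{[D/2]}=0$ when $D$ is even and $\ep=-1$.
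\end{proof}

\section{The algebra $\hatH$ in polynomial coordinates}\label{sec:algebra}

We recall the definition of $\hatH$ from \cite{FMM} and translate it into the notation above. The first subscript of $p$ and $z$ is always read modulo $3$.

\begin{definition}\label{def}
The commutative algebra $\hatH$ has a basis consisting of $a_i$ for $i\in\Z$, $s_j$ for $j\in\N$, and $p_{1,k},p_{2,k}$ for $k\in3\N$. Put $s_0=0$, $p_{r,j}=0$ for $j\notin3\N$, $p_{0,j}=-p_{1,j}-p_{2,j}$ and $z_{r,j}=p_{r+1,j}-p_{r-1,j}$. For $i,i'\in\Z$, $j,l\in\N$ and $k,m\in3\N$, the products are
\begin{align*}
a_ia_{i'}&=\tfrac12(a_i+a_{i'})+s_{|i-i'|}+z_{i,|i-i'|},\tag{H1}\\
a_is_j&=-\tfrac34a_i+\tfrac38(a_{i-j}+a_{i+j})+\tfrac32s_j-z_{i,j},\tag{H2}\\
a_ip_{r,j}&=\tfrac32p_{r,j}-p_{-i-r,j},\tag{H3}\\
s_js_l&=\tfrac34(s_j+s_l)-\tfrac38(s_{|j-l|}+s_{j+l}),\tag{H4}\\
s_jp_{r,k}&=\tfrac34(p_{r,j}+p_{r,k})-\tfrac38(p_{r,|j-k|}+p_{r,j+k}),\tag{H5}\\
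p_{r,k}p_{r',m}&=\tfrac14(z_{-r-r',k}+z_{-r-r',m})-\tfrac18(z_{-r-r',|k-m|}+z_{-r-r',k+m}).\tag{H6}
\end{align*}
\end{definition}

By (H3), (H5) and (H6), the span $J$ of the $p_{r,j}$ is an ideal. Define linear maps $a\colon R\to\hatH$ and $s,p_r,z_r\colon S\to\hatH$ by
\[
a(t^i)=a_i,\qquad s(\sg_j)=s_j,\qquad p_r(\sg_j)=p_{r,j},\qquad z_r(\sg_j)=z_{r,j}.
\]
Each $x\in\hatH$ is uniquely of the form
\[
x=a(f)+s(h)+w\qquad(f\in R,\ h\in S,\ w\in J),
\]
and $w$ is uniquely $p_1(e)+p_2(e')$ with $e,e'\in T$. We call $f$ the \emph{$a$-part} of $x$. By inspection of (H1)--(H6), $\lm(x)=f(1)$ defines an algebra homomorphism $\hatH\to\FF$. Its kernel is the ideal $N=a(R_0)\oplus s(S)\oplus J$.

For a subspace $U\subseteq S$, put $J(U)=p_1(U)+p_2(U)$. Since
\begin{equation}\label{pz}
z_0+z_1+z_2=0\qquad\text{and}\qquad 3p_r=z_{r-1}-z_{r+1},
\end{equation}
this is also the sum of the $z_r(U)$. For $0\neq e\in T$ the space $J(\FF e)$ is a plane, so $\sum_{r=0}^2c_rz_r(e)=0$ if and only if $c_0=c_1=c_2$.

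\begin{lemma}\label{products}
For $f\in R_0$, $h,h'\in S$ and $e,e'\in T$,
\begin{align*}
a_i\,a(f)&=\tfrac12a(f)+s(f_{[i]})+z_i(f_{[i]}),\tag{P1}\\
a_i\,s(h)&=\tfrac38a(t^ih)+\tfrac32s(h)-z_i(h),\tag{P2}\\
a_i\,p_r(h)&=\tfrac32p_r(h)-p_{-i-r}(h),\tag{P3}\\
s(h)\,s(h')&=-\tfrac38s(hh'),\tag{P4}\\
s(h)\,p_r(e)&=-\tfrac38p_r(he),\tag{P5}\\
p_r(e)\,p_{r'}(e')&=-\tfrac18z_{-r-r'}(ee').\tag{P6}
\end{align*}
\end{lemma}

\begin{proof}
Each formula is the linear extension of the rule with the same number. For (P1) we use $f(1)=0$, and for (P4)--(P6) we use \eqref{cheb}.
\end{proof}

Summing (P2) and (P3) against the coefficients of $f=\sum\al_it^i\in R_0$ gives
\begin{equation}\label{as}
a(f)s(h)=\tfrac38a(fh)-\sum_i\al_iz_i(h),\qquad a(f)p_r(h)=-\sum_i\al_ip_{-i-r}(h).
\end{equation}
If $3\nmid j$, then \eqref{as}, (P4) and (H5) show that $s_j$ acts on $N$ componentwise:
\begin{equation}\label{diag}
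s_j\bigl(a(f)+s(h)+w\bigr)=\tfrac38a(\sg_jf)-\tfrac38s(\sg_jh)+\tfrac34w.
\end{equation}

Let $G$ be the infinite dihedral group of maps $\rho\colon i\mapsto\pm i+c$ of $\Z$. It acts on $\hatH$ by $a_i^\rho=a_{i^\rho}$, $s_j^\rho=s_j$ and $p_{r,j}^\rho=\pm p_{r^\rho,j}$, with the minus sign for reflections. Then $z_{r,j}^\rho=z_{r^\rho,j}$. As $\rho$ preserves distances and the relation $r+r'+r''\equiv0\pmod 3$, it preserves (H1)--(H6). Thus $G\leq\Aut(\hatH)$.

Write $\theta\colon i\mapsto i+1$, and $\tau_k\colon i\mapsto 2k-i$ for $k\in\frac12\Z$. Then $G=\langle\tau_0,\theta\rangle$, $\tau_0\tau_1=\theta^2$, and
\[
a(f)^\theta=a(tf),\qquad a(f)^{\tau_k}=a(t^{2k}f^*).
\]
Note that $\theta^2$ permutes $z_0(h),z_1(h),z_2(h)$ cyclically, while $\theta^3$ fixes $s(S)\oplus J$ pointwise.

\section{Axes and automorphisms}\label{sec:axes}

Here we diagonalise $\ad_{a_0}$ and draw the standard consequences. Let $N^+$ and $N^-$ be the subspaces of $N$ fixed and negated by $\tau_0$. As $J=z_0(S)\oplus p_0(S)$, we have
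\[
N^+=a(S)\oplus s(S)\oplus z_0(S),\qquad N^-=\{a(f): f^*=-f\}\oplus p_0(S).
\]
Define linear maps on $S$ by $\tilde s=s+z_0$, $u=4\tilde s-3a$ and $v=4\tilde s+a$.

\begin{lemma}\label{eigen}
We have $\hatH=\FF a_0\oplus u(S)\oplus v(S)\oplus z_0(S)\oplus N^-$, and $\ad_{a_0}$ acts on the summands as $1$, $0$, $2$, $\frac52$ and $\frac12$ respectively.
\end{lemma}

\begin{proof}
The middle three summands are a decomposition of $N^+$. By (P1) and (P3), $\ad_{a_0}$ acts as $\frac12$ on $N^-$ and as $\frac52$ on $z_0(S)$. For $h\in S$, (P1) and (P2) now give
\[
a_0\,a(h)=\tfrac12a(h)+2\tilde s(h),\qquad a_0\,\tilde s(h)=\tfrac38a(h)+\tfrac32\tilde s(h).
\]
Hence $a_0u(h)=0$ and $a_0v(h)=2v(h)$.
\end{proof}

\begin{corollary}\label{basic}
\leavevmode
\begin{enumerate}
\item There is a polynomial $q$ with $\tau_i=q(\ad_{a_i})$ for all $i\in\Z$. So every ideal is invariant under these $\tau_i$ and under $\theta^{\pm2}$.
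\item The algebra $\hatH$ is generated by $a_0$ and $a_1$.
\item Every proper ideal lies in $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
As $6\neq0$ in $\FF$, each of $1$ and $\frac12$ differs from the other four scalars in Lemma~\ref{eigen}. By interpolation, both $\tau_0$ and the projection $x\mapsto\lm(x)a_0$ are polynomials in $\ad_{a_0}$. Conjugating by $\theta^i$ gives part 1, and shows that an ideal not contained in $N$ contains every $a_i$. The subalgebra generated by $a_0$ and $a_1$ is invariant under $\tau_0$ and $\tau_1$, so it too contains every $a_i$. Finally, a subalgebra containing every $a_i$ contains every $s_j+z_{r,j}$ by (H1), and so equals $\hatH$ by \eqref{pz}.
\end{proof}

\begin{proposition}\label{aut}
$\Aut(\hatH)=G$.
\end{proposition}

\begin{proof}
Let $x=a(f)+s(h)+w$ be an idempotent outside $N$, so that $f(1)=1$. The $a$-part of $x^2$ is $f+\frac34fh$, whence $h=0$. Then $x^2\equiv a(f)+s(2ff^*-2)$ modulo $J$, so $ff^*=1$ and $f=t^m$ for some $m$. Thus $w^2=w-2a_mw$. Suppose that $w\neq0$, and let $\bt p_{1,k}+\gamma p_{2,k}$ be its non-zero component with $k$ largest. Comparing the terms with second subscript $2k$ gives
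\[
\bt^2z_{1,2k}+2\bt\gamma z_{0,2k}+\gamma^2z_{2,2k}=0.
\]
So $\bt^2=2\bt\gamma=\gamma^2$, which forces $\bt=\gamma=0$ as $3\neq0$. This contradiction shows that $x=a_m$.

An automorphism $\varphi$ preserves the unique maximal ideal $N$, so $a_i^\varphi=a_{\psi(i)}$ for a permutation $\psi$ of $\Z$. Applying $\varphi$ to $a_{i+1}=q(\ad_{a_i})(a_{i-1})$ yields $\psi(i+1)=2\psi(i)-\psi(i-1)$. Hence $\psi$ is affine, that is, $\psi\in G$. Since the $a_i$ generate $\hatH$, we get $\varphi\in G$.
\end{proof}

The fusion law is not needed in the later sections. We include it because it justifies the word `axis' and is quickly obtained in these coordinates.

\begin{proposition}[{\cite[Theorem 1.2]{FMM}}]
The $a_i$ are primitive axes for the following fusion law, in which $0$ and $\frac52$ are merged in characteristic $5$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c||c|c|c|c|c}
&1&\frac52&0&2&\frac12\\ \hline\hline
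1&1&\frac52&&2&\frac12\\ \hline
\frac52&\frac52&\frac52&\frac52&&\frac12\\ \hline
0&&\frac52&\frac52,0&\frac52,2&\frac12\\ \hline
2&2&&\frac52,2&\frac52,0&\frac12\\ \hline
\frac12&\frac12&\frac12&\frac12&\frac12&\frac52,0,2
\end{array}
\]
\end{proposition}

\begin{proof}
It suffices to treat $a_0$. The first row is Lemma~\ref{eigen}, and the last holds because $N=N^+\oplus N^-$ is a $\Z/2\Z$-grading. The space $z_0(S)=J\cap N^+$ is an ideal of $N^+$. Modulo this ideal, $a(h)a(h')\equiv2s(hh')$ and $a(h)s(h')\equiv\frac38a(hh')$ for $h,h'\in S$. With (P4), this gives
\[
u(h)u(h')\equiv3u(hh'),\quad u(h)v(h')\equiv-3v(hh'),\quad v(h)v(h')\equiv-u(hh').
\]
It remains to check that $v(\sg_j)=a(\sg_j)+4s_j+4z_{0,j}$ annihilates $z_0(e)$ for $e\in T$. By (P3), $a(\sg_j)z_0(e)=(z_j+z_{-j}-2z_0)(e)$. If $3\nmid j$, the three terms of $v(\sg_j)$ therefore contribute $-3z_0(e)$, $3z_0(e)$ and $0$, using \eqref{diag}. If $3\mid j$, they contribute $0$, $-\frac32z_0(\sg_je)$ and $\frac32z_0(\sg_je)$, using (P5) and (P6).
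\end{proof}

\section{Invariance of ideals}\label{sec:invariance}

In this section we prove part 1 of Theorem~\ref{main} and the first half of part 3.

\begin{theorem}\label{invariant}
Each ideal of $\hatH$ is invariant under $\Aut(\hatH)$.
\end{theorem}

For a proper ideal $I$, define
\[
K(I)=\{f\in R: a(f)\in I\}.
\]
By Corollary~\ref{basic}, this is a $*$-invariant subspace of $R_0$.

\begin{lemma}\label{key1}
Let $I$ be a proper ideal. Then $K=K(I)$ is a $*$-ideal, and
\[
a(K)\oplus s(K^+)\oplus J(K^+)\subseteq I.
\]
\end{lemma}

\begin{proof}
Let $f\in K$, $k\in\Z$ and $h=f_{[k]}$. By (P1), $s(h)+z_k(h)\in I$. Applying powers of $\theta^2$, we get $s(h)+z_r(h)\in I$ for every $r$. The sum of these three elements is $3s(h)$, so
\begin{equation}\label{fold}
s(h)\in I\quad\text{and}\quad z_r(h)\in I\ \text{ for all }r.
\end{equation}
Now (P2) shows that $t^if_{[k]}\in K$ for all $i$ and $k$. In particular,
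\[
(t-t^{-1})f=tf_{[0]}-f_{[1]}\in K.
\]
By \eqref{diag}, also $(t+t^{-1})f=\sg_1f+2f\in K$. So $t^{\pm1}f\in K$, and $K$ is a $*$-ideal. Every element of $K^+$ is $f_{[0]}$ for some $f\in K$, so \eqref{fold} gives the inclusion.
\end{proof}

\begin{lemma}\label{key2}
If $x$ lies in a proper ideal $I$ and has $a$-part $f$, then $(t^3-1)f\in K(I)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{key1}, $C=\{c\in R: c\,(t^3-1)f\in K(I)\}$ is an ideal of $R$. It contains $t^3+1$, because $a((t^6-1)f)=x^{\theta^6}-x\in I$.

For $j=1,2$, let $m_j=\frac83\ad_{s_j}$. By \eqref{diag}, $m_j$ multiplies the three components of an element of $N$ by $\sg_j$, $-\sg_j$ and $2$. So $m_1-2$ kills $J$. Since $\sg_2-4\sg_1=\sg_1^2$, the operator $m_1^2+m_2-4m_1$ kills $s(S)$, and
\[
(m_1^2+m_2-4m_1)(m_1-2)\,x=a\bigl(2\sg_1^2(\sg_1-2)f\bigr).
\]
The left side lies in $I$, so $\sg_1^2(\sg_1-2)\in C$.

At a root of $t^3+1=(t+1)(t^2-t+1)$, the value of $\sg_1$ is $-4$ or $-1$. There $\sg_1^2(\sg_1-2)$ takes the value $-96$ or $-3$, and neither is zero in $\FF$. Thus $C$ contains two coprime elements, and $1\in C$.
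\end{proof}

\begin{proof}[Proof of Theorem~\ref{invariant}]
Let $I$ be a proper ideal and let $x\in I$ have $a$-part $f$. By Lemma~\ref{key2},
\[
x^{\theta^3}=x+a((t^3-1)f)\in I.
\]
So $I$ is preserved by $\theta^3$, as well as by $\theta^{\pm2}$ and $\tau_0$. It is therefore invariant under $G=\Aut(\hatH)$.
\end{proof}

In particular $\tau_{1/2}$, which interchanges $a_0$ and $a_1$, descends to every quotient. So every quotient is symmetric.

\begin{corollary}\label{codim}
If $I$ is a proper ideal with $I\not\subseteq J$, then $K(I)\neq0$. An ideal has finite codimension if and only if it is not contained in $J$.
\end{corollary}

\begin{proof}
Take $x=a(f)+s(h)+w\in I\setminus J$. If $f=0$, then $h\neq0$ and $a_0x$ has $a$-part $\frac38h$. So some element of $I$ has non-zero $a$-part, and $K=K(I)\neq0$ by Lemma~\ref{key2}. Then $R/K$ and its subspace $S/K^+$ are finite-dimensional. By Lemma~\ref{key1}, the maps $a,s,p_1,p_2$ induce a surjection $R/K\oplus(S/K^+)^3\to\hatH/I$, so $I$ has finite codimension. On the other hand, $\hatH/J$ is infinite-dimensional.
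\end{proof}

\section{Ideals inside $J$}\label{sec:inside}

The next theorem describes these ideals in terms of the polynomial ring $\FF[\sg_3]$.

\begin{theorem}\label{inside}
The map $U\mapsto J(U)$ is a bijection from the ideals of $\FF[\sg_3]$ contained in $T$ to the ideals of $\hatH$ contained in $J$.

Let $U=e\,\FF[\sg_3]$, where $e=\sum_{j=1}^k\bt_{3j}\sg_{3j}$ and $\bt_{3k}\neq0$. Then $J(U)$ is generated by any non-zero element of $J(\FF e)$, and has codimension $2(k-1)$ in $J$. With $x=p_1(e)=\sum_j\bt_{3j}p_{1,3j}$, it has the basis
\[
x,\quad x^{\tau_0},\quad s_ix,\quad (s_ix)^{\tau_0}\qquad(i\in3\N).
\]
\end{theorem}

A non-zero ideal of $\FF[\sg_3]$ has a unique generator up to scalars. So this theorem contains part 5 of Theorem~\ref{main} and the second half of part 3.

\begin{lemma}\label{plane}
Let $e,e'\in T$. An ideal containing $w=p_1(e)+p_2(e')$ contains $J(\FF e+\FF e')$.
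\end{lemma}

\begin{proof}
We have $w+w^{\tau_2}=-z_2(e)$ and $w+w^{\tau_1}=z_1(e')$. Now apply powers of $\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inside}]
Let $I\subseteq J$ be an ideal and put $U=\{e\in T: p_1(e)\in I\}$. Then $I=J(U)$ by Lemma~\ref{plane}, and $\sg_3U\subseteq U$ by (P5). Conversely, let $U\subseteq T$ be an ideal of $\FF[\sg_3]$. Then $J(U)$ is closed under multiplication by the $a_i$ and by $J$, by (P3) and (P6). It is closed under multiplication by $s_j$, by (P5) if $3\mid j$ and by \eqref{diag} otherwise. As $p_1$ and $p_2$ identify $J$ with $T\oplus T$ and $J(U)$ with $U\oplus U$, we have the bijection.

Now let $U=e\,\FF[\sg_3]$. By Lemma~\ref{plane} and the bijection, $J(U)$ is the smallest ideal containing any given non-zero element of $J(\FF e)$. Since $e$ has degree $k$ in $\sg_3$, we have $\dim T/U=k-1$. Finally, $e$ and the $\sg_ie$ with $i\in3\N$ form a basis of $U$, while $s_ix=-\frac38p_1(\sg_ie)$ and $p_1(h)^{\tau_0}=-p_2(h)$.
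\end{proof}

\section{Each ideal has a single generator}\label{sec:principal}

We now prove part 2 of Theorem~\ref{main}. We first find a generator modulo $J$ which is an eigenvector of a reflection, and then add a generator of $I\cap J$ with the opposite eigenvalue.

\begin{theorem}\label{principal}
Each ideal $I$ of $\hatH$ is principal.
\end{theorem}

\begin{proof}
Since $\hatH=(a_0)$, and by Theorem~\ref{inside}, we may assume that $I$ is proper and $I\not\subseteq J$. By Theorem~\ref{invariant} and Corollary~\ref{codim}, the $a$-parts of the elements of $I$ form a non-zero $*$-ideal $L$. Write $L=gR$ with $g$ of ideal type and degree $n$. Then $a(g)^\rho=\ep a(g)$, where $\rho=\tau_{n/2}$ and $\ep=\pm1$.

The ideal $I+J$ lies in $N$, so we may put $K=K(I+J)$. If $x$ has $a$-part $f$, then
\begin{equation}\label{shift}
x^\theta-x\equiv a((t-1)f)\pmod J.
\end{equation}
Hence $(t-1)L\subseteq K\subseteq L$, and so $K$ is either $gR$ or $(t-1)gR$. Choose $y\in I$ with $a$-part $g$. In the first case $a(g)\in I+J$, and we choose $y$ in $a(g)+J$. Replacing $y$ by $\frac12(y+\ep y^\rho)$ keeps these properties and ensures that $y^\rho=\ep y$.

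Let $I'=(y)+J$. Then $K(I')$ contains $g$ in the first case, and $(t-1)g$ in the second by \eqref{shift}. So $K(I')=K$, and $s(K^+)\subseteq I'$ by Lemma~\ref{key1}. Now let $x\in I$. Its $a$-part is a multiple of $g$, so subtracting a linear combination of the elements $y^{\theta^i}\in(y)$ leaves an element of $I$ in $s(h)+J$, for some $h\in S$. Then $s(h)\in I+J$, and (P2) gives $h\in K^+$. Thus $x\in I'$, and we have shown that
\[
I=(y)+(I\cap J).
\]

By Theorem~\ref{inside}, $I\cap J=J(e\,\FF[\sg_3])$ for some $e\in T$. The reflection $\rho$ fixes a residue $r$ modulo $3$, so it fixes $z_r(e)$ and negates $p_r(e)$. Each of these two elements generates $I\cap J$. Let $w$ be the one with $w^\rho=-\ep w$. By Theorem~\ref{invariant}, the ideal $(y+w)$ contains $\ep(y+w)^\rho=y-w$. It therefore contains $y$ and $w$, and equals $I$.
\end{proof}

\section{Ideals outside $J$}\label{sec:outside}

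It remains to prove part 4 of Theorem~\ref{main}, which we do by writing down the ideals in question. Fix $f=\sum_{i=0}^D\al_it^i$ of ideal type and let $K=fR$. Write $f=f_0+tf_1+t^2f_2$ with $f_r\in\FF[t^3]$, and let $d$ be the greatest common divisor of $f_0,f_1,f_2$ in $\FF[t^3]$. Note that $t^3-1$ divides a Laurent polynomial exactly when its coefficients sum to zero over each residue class of exponents modulo $3$. Set
\[
J_f=\begin{cases}J(K^+)&\text{if } t^3-1\text{ divides } f,\\ J&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{outside}
The ideal generated by $a(f)=\sum_{i=0}^D\al_ia_i$ is
\[
I_f:=a(K)\oplus s(K^+)\oplus J_f.
\]
A basis is given by the non-zero elements in the following list:
\begin{enumerate}
\item $a(t^kf)$, for $k\in\Z$;
\item $s(f_{[k]})$, for integers $k\leq D/2$;
\item if $t^3-1$ divides $f$, the $p_r(d_{[k]})$ for $r=1,2$ and $k\in3\Z$ with $k\leq\frac12\deg_td$; otherwise, the $p_{r,j}$ for $r=1,2$ and $j\in3\N$.
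\end{enumerate}
\end{theorem}

The elements $a(t^kf)$, $s(f_{[k]})$ and $p_r(f_{[k]})$ are the spanning vectors of \cite[Theorem 9.6]{FMM}, so we recover that description. The last of these families can be linearly dependent: for $f=1-t^3$ we have $p_r(f_{[1]})=p_r(\sg_1-\sg_2)=0$. This is why our basis is stated in terms of $d$.

\begin{lemma}\label{Jpart}
Suppose that $t^3-1$ divides $f$. Then $J(K^+)=J(U)$ for an ideal $U\subseteq T$ of $\FF[\sg_3]$. The non-zero $d_{[k]}$ with $k\in3\Z$ and $k\leq\frac12\deg_td$ form a basis of $U$.
\end{lemma}

\begin{proof}
Let $R'=\FF[t^3,t^{-3}]$, and let $\pi\colon R\to R'$ delete the monomials whose exponent is not divisible by $3$. This map is $R'$-linear and commutes with $*$. As $\pi(t^{-r}f)=f_r$ for $r=0,1,2$, we have $\pi(K)=dR'$. Every $f_r$ vanishes at $1$, so $dR'$ is a $*$-ideal of $R'$. Hence
\[
U:=\pi(K^+)=\{g+g^*: g\in dR'\}=dR'\cap T
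\]
is an ideal of $\FF[\sg_3]$. Since $d(0)\neq0$, Lemma~\ref{laurent} in the variable $t^3$ gives the stated basis.

If $h=\sum c_j\sg_j\in K^+$, then $\pi(h)$ and $\sum_{3\mid j}c_j\sg_j$ differ by a constant. Both vanish at $1$, so they are equal. Therefore $p_r(h)=p_r(\pi(h))$, and $J(K^+)=J(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{outside}]
We first check that $I_f$ is an ideal. By Lemma~\ref{Jpart} and Theorem~\ref{inside}, $J_f$ is an ideal, and it contains $J(K^+)$. Since $SK^+\subseteq K^+$, formulas (P2), (P4) and (P5) give $\hatH\,s(K^+)\subseteq I_f$. For $g\in K$, we have $a_i\,a(g)\in I_f$ by (P1). The remaining products with $a(g)$ are given by \eqref{as}. The two sums appearing there lie in $J$ and vanish if $t^3-1$ divides $g$, so in both cases they lie in $J_f$. Thus $I_f$ is an ideal, and it contains $I:=(a(f))$.

Conversely, $I\subseteq N$ is proper, so it contains $a(K)\oplus s(K^+)\oplus J(K^+)$ by Lemma~\ref{key1}. This proves $I=I_f$ when $t^3-1$ divides $f$. Otherwise, the three scalars $f_r(1)$ have sum zero and are not all zero, so they are not all equal. For each $0\neq e\in T$, formula \eqref{as} then shows that $I$ contains the non-zero element
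\[
\tfrac38a(fe)-a(f)s(e)=\sum_{r=0}^2f_r(1)z_r(e)
\]
of $J(\FF e)$. By Lemma~\ref{plane}, $J\subseteq I$, and again $I=I_f$.

The basis is read off from Lemmas~\ref{laurent} and~\ref{Jpart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only part 4 is left. The axial codimension of a proper ideal $I$ is $\dim R/K(I)$. By Lemmas~\ref{key1} and~\ref{laurent}, it equals $D$ exactly when $K(I)=fR$ for some $f$ of ideal type and degree $D$, and then $I\supseteq(a(f))=I_f$. By Theorem~\ref{outside}, $K(I_f)=fR$. So $I_f$ has axial codimension $D$ and determines $f$ up to scalars, and every minimal ideal of axial codimension $D$ is some $I_f$.

Finally, suppose that $I\subseteq I_f$ has axial codimension $D$. Then $K(I)\subseteq fR$, and both have codimension $D$ in $R$. So $f\in K(I)$ and $I=I_f$. Hence each $I_f$ is minimal.
\end{proof}

Theorem~\ref{outside} also gives $K(I_f+J)=fR$. The same argument, applied to the ideals containing $J$, therefore shows that the minimal ideals of axial codimension $D$ in the Highwater algebra are the $(I_f+J)/J$, again parametrised by the tuples of ideal type up to scalars. The non-zero elements in items 1 and 2 of Theorem~\ref{outside} map to a basis of each.

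\end{document}
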